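\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb}

\newtheorem{thm}{Theorem}
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}

\def\la{\lambda}
\def\al{\alpha}
\def\be{\beta}
\def\ga{\gamma}
\def\si{\sigma}
\def\ka{\kappa}
\def\ve{\varepsilon}
\def\vp{\varphi}
\def\La{\Lambda}
\def\g{\mathfrak g}
\def\fsl{\mathfrak{sl}}
\def\fso{\mathfrak{so}}
\def\fsp{\mathfrak{sp}}
\def\hgt{\operatorname{ht}}
\def\<{\langle}
\def\>{\rangle}

\begin{document}
\title[Log-concavity]{Log-concavity of Dynkin polynomials}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We prove that the principal specialization of an irreducible character of a
simple Lie algebra has strictly log-concave coefficients, apart from an
absolutely bounded number of terms at each end. We exclude only five Lie
algebras and the modules of size less than five. This implies the conjecture
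of Pak and Panova on strict unimodality of $s_\la(1,q,\ldots,q^{n-1})$. We also
find uniform asymptotics for the multiplicities of the principal $\fsl_2$.
The proof combines the saddle point method with Lusztig's $q$-analogue of
weight multiplicity.
\end{abstract}

\maketitle

\section*{Introduction}

\noindent
A positive sequence $(p_0,\ldots,p_D)$ is \emph{log-concave} if
$p_k^2\ge p_{k-1}p_{k+1}$ for $0<k<D$. This is stronger than unimodality.
Let $\g$ be a complex simple Lie algebra, and let $V=V_\la$ be the irreducible
module with dominant highest weight $\la$ and weight spaces $V^\mu$. Its
\emph{Dynkin polynomial} is
$$
P(q)\,=\,P_\la(q)\,=\,\sum_\mu \dim V^\mu\; q^{\hgt(\la-\mu)}\,=\,\sum_{k=0}^D p_k\,q^k .
$$
By \emph{Dynkin's theorem} \cite{Dyn,Sta-Lie}, the sequence $(p_k)$ is symmetric
and unimodal. Indeed, for $k\le D/2$ the difference $p_k-p_{k-1}$ counts the
summands of dimension $D-2k+1$ in the restriction of $V$ to the principal $\fsl_2$.

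For $\g=\fsl_n$, the polynomial $P$ equals $s_\la(1,q,\ldots,q^{n-1})$ up to a
power of $q$, and the differences are the two-row coefficients of the plethysm
$s_\la[s_{n-1}]$. One-row shapes give the $q$-binomial coefficients and
Sylvester's theorem. Rectangles give MacMahon's polynomials for plane
partitions in a box. The spin module of $\fso_{2n+1}$ gives $(1+q)\cdots(1+q^n)$.

Pak and Panova \cite{PP} proved that $\binom{a+b}{a}_q$ is strictly unimodal for
$5\le a\le b$, with nine exceptions. They conjectured the same for
$s_\la(1,q,\ldots,q^{n-1})$ when $\la$ has a large Durfee square
\cite[\S3.5]{PP}. We prove a stronger inequality, in all Lie types.

For classical $\g$, write $\la=(\la_1,\ldots,\la_n)$ in the standard coordinates.
The \emph{size} of $V$ is $m=\sum|\la_i|$. For $\fsl_n$ we minimize this sum over
all shifts of $\la$ by a constant. We call $V$ \emph{admissible} if $\g$ is not
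isomorphic to $\fsl_2,\fsl_3,\fsl_4,\fsl_5$ or $\fsp_4$, and if $m\ge5$ whenever
$\g$ is classical. The first condition says that the Coxeter number is at least~$6$.

\begin{thm}\label{t:lc}
There is an absolute constant $K$ such that, for every simple Lie algebra and
every admissible module,
$$
p_k^2\,>\,p_{k-1}\,p_{k+1}\qquad\text{for all}\quad K\le k\le D-K .
$$
\end{thm}

\begin{thm}\label{t:strict}
For all but finitely many pairs $(\g,V)$ with $V$ admissible, we have
$$
p_4\,<\,p_5\,<\,\ldots\,<\,p_{\lfloor D/2\rfloor}\,=\,p_{\lceil D/2\rceil}\,>\,\ldots\,>\,p_{D-4}\,.
$$
For $\g=\fsl_n$, again with finitely many exceptions in total, the strict
inequalities run from $p_1$ to $p_{D-1}$.
\end{thm}

\begin{cor}[Pak--Panova conjecture]\label{c:PP}
There is an absolute constant $d_0$ with the following property. If the Durfee
square of $\la$ has side at least $d_0$, and $\la$ has fewer than $n$ parts, then
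$s_\la(1,q,\ldots,q^{n-1})$ is strictly unimodal, that is,
$p_1<p_2<\ldots<p_{\lfloor D/2\rfloor}$.
\end{cor}

\noindent
The thresholds $5$ and $6$ in the definition of admissibility are best possible,
and the corollary needs a condition on the number of parts, see \S\ref{ss:sharp}.
We do not compute $K$ or $d_0$.

In large rank we also determine the multiplicities asymptotically. For real $t$,
consider the probability distribution $\pi_j=p_j\,e^{-tj}/P(e^{-t})$, and let
$\si^2$ be its variance. For $0<k\le D/2$, the \emph{saddle point} is the unique
$t\ge0$ for which the mean is $k$.

\begin{thm}\label{t:asy}
Let the rank of $\g$, the size of $V$ and the integer $k\le D/2$ tend to infinity,
at arbitrary relative rates. Then, at the saddle point,
$$
p_k\sim\frac{e^{kt}P(e^{-t})}{\sqrt{2\pi}\,\si}\,,\qquad
p_k-p_{k-1}\sim\bigl(1-e^{-t-1/(2\si^2)}\bigr)\,p_k\,,\qquad
\log\frac{p_k^2}{p_{k-1}p_{k+1}}\sim\frac1{\si^2}\,.
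$$
\end{thm}

\noindent
Nothing is assumed about the shape of $\la$. The main work is the following bound
on the characteristic function $\vp(\theta)=P(e^{-t+i\theta})/P(e^{-t})$.

\begin{lemma}[Decay Lemma]\label{l:decay}
Along every sequence as in Theorem~\ref{t:asy}, there is a constant $C$ such that
$|\vp(\theta)|\le C\,(1+\si|\theta|)^{-4}$ for all $|\theta|\le\pi$.
\end{lemma}

Although $P$ has a product formula, its factors have poles on the unit circle,
and in general they cannot be estimated one at a time. Instead, we expand $P$
positively in Poincar\'e polynomials of partial flag varieties, and show that the
small varieties carry little weight.

Section~\ref{s:weyl} collects the algebraic facts, and Section~\ref{s:char} the
analytic ones. The results above are proved in Section~\ref{s:proofs}. Earlier
work is discussed in Section~\ref{s:fin}.

\section{Weyl's product}\label{s:weyl}

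\noindent
We argue along sequences, and pass to subsequences freely. The letters $c,C$
denote positive constants which may change from line to line. They may depend on
the sequence, but not on its term. We write $x\asymp y$ for $cy\le x\le Cy$.

For a positive coroot $\al$, let $b_\al=\<\rho,\al\>$ be its height, and let
$a_\al=\<\la+\rho,\al\>$. Weyl's character formula gives (see \cite{Sta-Lie})
\begin{equation}\label{e:weyl}
P(q)\,=\,\prod_{\al>0}\frac{1-q^{a_\al}}{1-q^{b_\al}}\,=\,\prod_{j\ge1}(1-q^j)^{-w_j},
\end{equation}
where $w_j=\#\{\al:b_\al=j\}-\#\{\al:a_\al=j\}$. Put $A=\max a_\al$, and
$$
M(u)=\#\{\al:\ b_\al\le u<a_\al\}=\sum_{j\le u}w_j\,,\qquad J(x)=\int_0^x u\,M(u)\,du .
$$
Write $\la=\sum\ka_i\,\omega_i$, and call the $\ka_i$ \emph{labels}. The number of
nonzero labels is $w_1$. We say that $\al$ \emph{involves} the node $i$ if
$\<\omega_i,\al\>>0$; then $a_\al\ge b_\al+\ka_i$. Every node is involved in
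coroots of every height smaller than the Coxeter number. The part of
\eqref{e:weyl} over the coroots supported on a given set of nodes is a product of
Dynkin polynomials, so it has nonnegative coefficients. We call it a \emph{Levi factor}.

The classical algebras are $\fsl_n$, $\fso_{2n+1}$, $\fsp_{2n}$ and $\fso_{2n}$, of
types A, B, C and D. Their positive coroots are $e_i-e_j$ for $i<j$, together
with $e_i+e_j$ in types B, C, D, with $2e_i$ in type B, and with $e_i$ in type C.
We have $\rho_i-(n-i)=0,\frac12,1,0$, respectively.

Diagram automorphisms do not change $P$. In type A we may therefore assume that
the $\la_i$ are integers, that $0$ is a median of them, and that $\la_1\ge-\la_n$.
In type D we assume $\la_n\ge0$. Then $m=\sum|\la_i|$. Let $d$ be the number of
nonzero $\la_i$. For $n\ge 2$, we have $b_\al<2n$ and $\la_1+n-1\le A\le 2\la_1+2n$. Moreover,
\begin{equation}\label{e:long}
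\text{at least $n/3$ coroots satisfy } a_\al\ge A/4 .
\end{equation}
Indeed, take $e_1-e_j$ with $j\ge n/2+1$ in type A, and $e_1+e_j$ otherwise.

Put $\iota_i=\min(i,n-i)$ in type A, and $\iota_i=i$ otherwise. Then
$m\le\sum\ka_i\iota_i\le2(\max\ka_i\iota_i)^2$. Therefore,
\begin{equation}\label{e:node}
\text{if } m\to\infty, \text{ then } \ka_i\,\iota_i\to\infty \text{ for a suitable choice of the node } i .
\end{equation}

\begin{lemma}\label{l:growth}
Let $\g$ be classical.
\begin{enumerate}
\item[(a)] We have $w_j\ge-j$ and $M(u)\le C\,w_1u^2$.
\item[(b)] We have $J(2x)\le C\,J(x)$ for all $x\ge40$.
\item[(c)] If $n,m,x\to\infty$ and $x\le A$, then $J(x)/x^2\to\infty$.
\end{enumerate}
\end{lemma}

\begin{proof}
(a) Since $\la+\rho$ is regular, no two coroots with $a_\al=j$ differ by a coroot.
So they have pairwise nonpositive inner products. They also lie in an open
half-space, so they are linearly independent, and there are at most $n$ of them.
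At least $n-j$ coroots have height $j$, whence $w_j\ge-j$. Next, a coroot counted
by $M(u)$ involves a node with nonzero label. Each node is involved in $O(u^2)$
coroots of height at most $u$.

(b) Let $E=\{e_i\}$ in type A, let $E=\{\pm e_i\}$ in types B and D, and let
$E=\{\pm e_i,0\}$ in type C. Every coroot is a difference of two elements of $E$.
Conversely, $v-v'$ is a coroot for all $v,v'\in E$ with $v\ne\pm v'$. The values of
$\rho$ on $E$ form a progression with step~$1$.

Given $\al=v-v'$ of height $b\ge10$, choose $z\in E\setminus\{-v,-v'\}$ so that
the coroots $v-z$ and $z-v'$ have heights $b/2+\ve$ and $b/2-\ve$, with
$|\ve|\le2$. Each coroot occurs as such a half for only $O(1)$ coroots $\al$.
If $\al$ is counted by $M(2u)$, then its first half is counted by $M(u+\ve)$, or
its second half by $M(u-\ve)$. For $u\ge10$, a coroot of height less than $10$
counted by $M(2u)$ is also counted by $M(u)$. Thus
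$$
M(2u)\,\le\,C\sum_{\ve\in\frac12\mathbb Z,\ |\ve|\le2}M(u+\ve)\qquad(u\ge10).
$$
Integration gives $J(2x)\le CJ(x+2)$ for $x\ge20$. Two applications of this give (b).

(c) If $x\ge16n$, then $M\ge n/3$ on $[x/8,x/4)$ by \eqref{e:long}. Let $x<16n$,
and take $i$ as in \eqref{e:node}. We claim that for $1\le b\le n/2$, at least
$\frac14\min(b,\iota_i)$ coroots of height $b$ involve $i$.

There are $\min(b,i,n-i)$ such coroots of the form $e_j-e_{j+b}$. This suffices in
type A, and whenever $n-i\ge b/2$. Otherwise, all coroots $e_j+e_{j'}$ of height
$b$ involve $i$ (in type D, the node $n-1$ is first replaced by the symmetric node $n$).
There are at least $b/2-1$ of them. Since the count is never zero, it is at least
$b/4$, which proves the claim. For $x/64\le u\le x/32$, we now get
$$
M(u)\,\ge\,\frac14\sum_{\max(0,\,u-\ka_i)<b\le u}\min(b,\iota_i)\,\longrightarrow\,\infty
$$
uniformly in $u$.
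\end{proof}

We use two standard formulas for a partition $\nu$ with hook lengths $h(x)$ and
contents $c(x)$, see \cite[\S7.21]{Sta}. First, $s_\nu(1,\ldots,q^{n-1})$ equals
$\prod_x(1-q^{n+c(x)})/(1-q^{h(x)})$ up to a power of $q$. Second,
\begin{equation}\label{e:maj}
\prod_{j=1}^{|\nu|}(1-q^j)\,\Big/\prod_{x\in\nu}(1-q^{h(x)})\ \in\ \mathbb N[q] .
\end{equation}
In particular, at most $|\nu|/g$ hook lengths are divisible by a given integer $g$.

\begin{lemma}\label{l:few}
Let $\g$ be classical and $1\le m=o(n)$. Put $N=n$ in type A, and $N=2n$ otherwise.
Let $h_1,\ldots,h_m$ be the hook lengths of the two partitions formed by the
positive $\la_i$ and by the absolute values of the negative $\la_i$. Then
$$
P(q)=\prod_{i=1}^m(1-q^{h_i})^{-1}\,\prod_j(1-q^j)^{f_j},\qquad\text{where}\quad \sum_j|f_j|\le Cm .
$$
The nonzero $f_j$ lie in two clusters, $j=N/2+O(m)$ and $j=N+O(m)$. Their sums
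over these clusters are $0$ and $m$, respectively.
\end{lemma}

\begin{proof}
The $\la_i$ are integers, since $m<n/2$. In type A, apply the hook-content formula
to the coroots $e_i-e_j$ with $\la_j\ge0$, and then to those with $\la_i\le0$.
The other coroots have $a_\al,b_\al=n+O(m)$.

In the other types, apply the hook-content formula to all $e_i-e_j$. For fixed
$i\le d$, the product over $e_i+e_j$ with $j>d$ telescopes. It leaves $\la_i$
factors with exponents $2n+O(m)$, divided by $\la_i$ factors with exponents
$n+O(m)$. Every remaining coroot with $a_\al\ne b_\al$ has both numbers in one
cluster. This proves everything except the bound on $\sum|f_j|$.

Let $X=\sum_i q^{\rho_i}$ and $Y=\sum_i(q^{\la_i+\rho_i}-q^{\rho_i})$. Write a bar
for the substitution $q\mapsto1/q$, and $\|\cdot\|$ for the sum of the absolute
values of the coefficients. After cancellation, $Y$ has two terms for each
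diagonal cell of the two partitions, so $\|Y\|\le4\sqrt m$. Also
$\|Y/(1-q)\|\le m$ and $\|(1-q)X\|=2$. Hence each of
$$
XY,\quad X\overline Y,\quad Y^2,\quad Y\overline Y,\quad Y(q),\quad Y(q^2)
$$
has norm $O(m)$. By the list of coroots, $\sum_j w_j(q^j+q^{-j})$ is a linear
combination of these six expressions and their bars, with coefficients depending
only on the type. Thus $\sum|w_j|=O(m)$.
\end{proof}

The next lemma plays the role that the semigroup property of Kronecker
coefficients plays in \cite{PP}.

\begin{lemma}\label{l:semi}
Let $\mu$ and $\la-\mu$ be dominant. If $p_k>p_{k-1}$ holds for $V_\mu$, then it
holds for $V_\la$.
\end{lemma}

\begin{proof}
The inequality says that the principal raising operator kills a nonzero vector of
degree $k$. The Cartan product with a highest vector of $V_{\la-\mu}$ is a map
$V_\mu\to V_\la$ which preserves degrees and commutes with this operator. It is
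injective, being multiplication by a nonzero section of a line bundle on the flag variety.
\end{proof}

Let $W(q)$ and $W_\mu(q)$ be the length generating functions of the Weyl group and
of the stabilizer of a dominant weight $\mu$.

\begin{thm}[Lusztig \cite{Lus}, Kato \cite{Kato}]\label{t:LK}
There are polynomials $K_{\la\mu}\in\mathbb N[q]$ with $K_{\la\mu}(1)=\dim V^\mu$, such that
$$
\operatorname{ch}V_\la\,=\sum_{\mu\ \mathrm{dominant}}\frac{K_{\la\mu}(q)}{W_\mu(q)}\,
\sum_{w\in W}w\Bigl(e^\mu\prod_{\be>0}\frac{1-q\,e^{-\be}}{1-e^{-\be}}\Bigr),
$$
where $\be$ runs over the positive roots.
\end{thm}

Substitute $e^{-\be}=q$ for every simple root $\be$. The terms with $w\ne1$ vanish.
For $w=1$ the product equals $W(q)$, see \cite{Mac}. We obtain the known expansion
\begin{equation}\label{e:LK}
P(q)\,=\sum_{\mu\ \mathrm{dominant}}K_{\la\mu}(q)\;q^{\hgt(\la-\mu)}\;\frac{W(q)}{W_\mu(q)}\,.
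\end{equation}

\section{Characteristic functions}\label{s:char}

\noindent
Let $t\ge0$ and $0<\theta\le\pi$, and put
$$
r=e^{-t},\qquad T=\min(A,1/t),\qquad \psi(z)=\log P(e^{-z}).
$$
The distribution $(\pi_j)$ has mean $-\psi'(t)$ and variance $\si^2=\psi''(t)$.
Let $\be(x)=x/(e^x-1)$. Since $\partial_u\log(1-e^{-uz})=\be(uz)/u$, formula
\eqref{e:weyl} gives
\begin{equation}\label{e:psi}
\psi''(z)=\int_0^A u\,M(u)\,\be''(uz)\,du\qquad(\operatorname{Re}z>0\ \text{ or }\ |z|<2\pi/A).
\end{equation}
Note that $\be''>0$ on the real line.

For a polynomial $Q$ with nonnegative coefficients, put
$\La(Q)=\log\bigl(Q(r)/|Q(re^{i\theta})|\bigr)\ge0$. We write $\La$ or $\La_t$ for
$\La(P)=-\log|\vp(\theta)|$. For $t>0$, we have
$$
\La=\sum_{\al>0}\bigl(\eta(b_\al)-\eta(a_\al)\bigr)=\sum_j w_j\,\eta(j),
$$
where
$$
\eta(u)=\frac12\log\bigl(1+R(u)^2\bigr),\qquad R(u)=\frac{\sin(u\theta/2)}{\sinh(ut/2)}\,.
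$$
We use four elementary facts.

\begin{enumerate}
\item[(E1)] $0\le\eta(u)\le\log\coth(ut/2)$.
\item[(E2)] If $b\le a$ and $b\theta\le\pi$, then $\eta(b)\ge\eta(a)$.
\item[(E3)] If also $b=o(T)$, $a\ge cT$ and $\theta\ge c/T$, then
$\eta(b)-\eta(a)\ge c\log(2+\theta T)$.
\item[(E4)] Let $I$ be an interval of at least $\max(2,c/\theta)$ integers. For every
real $\phi$, the average of $1-\cos(\phi+j\theta)$ over $j\in I$ is at least $c$.
In particular, $|\sin(j\theta/2)|\ge c$ for a positive proportion of $j\in I$.
\end{enumerate}

\noindent
Here (E1) is clear. For (E2), note that $R$ decreases on $(0,\pi/\theta]$, and that
$|R(u)|\le R(\pi/\theta)$ for larger $u$. For (E3) with $\theta T\to\infty$, use
$R(b)\ge c\theta/t$ and $\eta(a)\le\log(C/(Tt))$. For (E3) with $\theta T$ bounded, use
$R(b)\sim\theta/t\ge c$ and $|R(a)|\le(1-c)\theta/t$. Finally, (E4) follows from
$\bigl|\sum_{j\in I}e^{ij\theta}\bigr|=|\sin(|I|\theta/2)|/\sin(\theta/2)\le(1-c)|I|$.

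The next lemma lets us move away from the unit circle.

\begin{lemma}\label{l:shift}
Let $t\le t'\le1/T$. Replacing $t$ by $t'$ preserves $T$ and changes $\si$ by a
bounded factor. Moreover, $\La_t\ge\La_{t'}-C(\si t')^2$.
\end{lemma}

\begin{proof}
If $t<t'$, then $T=A$, and \eqref{e:psi} gives $\psi''\asymp\si^2$ on $[0,1/A]$.
The function $F(z)=e^{Dz/2}P(e^{-z})$ is even, so
$\log F(t')-\log F(t)\le C(\si t')^2$. All zeros of $P$ lie on the unit circle.
Hence $|F(x-i\theta)|^2$ is a product of factors $2\cosh x-2\cos(\theta-\theta_j)$,
and it increases with $x\ge0$.
\end{proof}

\begin{lemma}\label{l:gauss}
Along a sequence as in Theorem~\ref{t:asy}, we have $\si\to\infty$, and
$\psi''(t+z/\si)\sim\si^2$ locally uniformly in $z\in\mathbb C$. Moreover:
\begin{enumerate}
\item[(a)] if $t\ge c$, then $\La\ge c\,\si^2\theta^2$ for all $\theta\le\pi$;
\item[(b)] if $t\to0$, then $T\to\infty$, $\si^2\asymp J(T)$ and $\si/T\to\infty$; also
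$\La\ge\si^2\theta^2/4$ for $\theta\le c_0/T$, with a constant $c_0>0$.
\end{enumerate}
\end{lemma}

\begin{proof}
Suppose $t\ge c$. By Lemma~\ref{l:growth}(a), we have $-j\le w_j\le Cw_1j^2$. Hence
$k=\sum_j w_j\,jr^j/(1-r^j)\le Cw_1r$, and so $w_1r\to\infty$. The same bounds give
$\si^2\asymp w_1r$, and $|\psi'''|\le Cw_1r$ in a disk of fixed radius around $t$.
Since $\eta(1)\ge cr\theta^2$ and $\eta(j)\le Cj^2r^j\theta^2$, we get
$\La\ge(cw_1-C)\,r\theta^2$. All claims follow in this case.

Suppose $t\to0$. Then $T\to\infty$, because $A\ge n-1$. Let $|z-t|\le1/(2T)$ and
$u\le A$. If $T=A$, then $|uz|\le3/2$. Otherwise,
$\operatorname{Re}(uz)\ge u/(2T)\ge|\operatorname{Im}(uz)|$. In both cases,
$\be''(uz)$ and $\be'''(uz)$ are $O(e^{-u/(4T)})$. Split \eqref{e:psi} and its
derivative into dyadic ranges, and apply Lemma~\ref{l:growth}(b). This gives
$$
\si^2\le CJ(T)\qquad\text{and}\qquad|\psi'''(z)|\le C\,T\,J(T).
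$$
The range $u\le T$ gives $\si^2\ge cJ(T)$, so $\si/T\to\infty$ by
Lemma~\ref{l:growth}(c). The remaining claims follow from Taylor's formula.
\end{proof}

We now turn to larger $\theta$, beginning with $q$-binomial coefficients.

\begin{lemma}\label{l:binom}
Let $a,b\ge1$ be integers, $0<t\le1/2$ and $\theta\ge c\max\bigl(t,1/(a+b)\bigr)$. Then
$$
\La\Bigl(\tbinom{a+b}{a}_q\Bigr)\,\ge\,c\,\min(a,b,1/t)-C .
$$
\end{lemma}

\begin{proof}
Assume $a\le b$. Take independent Bernoulli variables $\xi_j$, $0\le j<a+b$, with
means $x_j=yr^j/(1+yr^j)$. Choose $y>0$ so that $S=\sum\xi_j$ has mean $a$. Put
$v_j=x_j(1-x_j)$ and $v=\sum v_j$.

If $x_0\le9/10$, then $v\ge a/10$. Otherwise, the $x_j$ decrease from above $9/10$
to at most $1/2$, and at least $c/t$ of them lie between these values. Thus
$v\ge c\min(a,1/t)$. An integer mean of a sum of independent Bernoulli variables
is a mode \cite{Dar}. By Chebyshev's inequality, $\Pr(S=a)\ge c/\sqrt{1+v}$.

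Up to a power of $q$, the $q$-binomial coefficient counts $a$-subsets of
$\{0,\ldots,a+b-1\}$ by their sum. So we must bound the characteristic function of
$\sum j\xi_j$ conditioned on $S=a$. By Fourier inversion in $S$, its modulus is at most
$$
\frac{\max_\phi\prod_j\bigl|1-x_j+x_je^{i(\phi+j\theta)}\bigr|}{\Pr(S=a)}
\,\le\,C\sqrt{1+v}\;\max_\phi\,\exp\Bigl(-\sum_jv_j\bigl(1-\cos(\phi+j\theta)\bigr)\Bigr).
$$
Let $U=\min(a+b,1/t)\ge2$. Cut the range of $j$ into intervals with lengths between
$\lfloor U\rfloor$ and $2U$. On each interval the $v_j$ agree up to a bounded factor.
By (E4), the last sum is at least $cv$, and the result follows.
\end{proof}

\begin{lemma}\label{l:rows}
Let $\g$ be classical, $n$ large, $t>0$ and $\theta\ge c\max(t,1/n)$. Let $s$ be a
positive integer with $s\le n^{1/6}$, $s\le1/(4t)$ and $20s\le d$. Then $\La\ge cs-C$.
\end{lemma}

\begin{proof}
Call a dominant weight $\mu$ \emph{flat} if more than $n-s$ of its coordinates are
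equal (in type A), or are zero (in the other types). We estimate the terms of
\eqref{e:LK} at $q=re^{i\theta}$.

\smallskip
\emph{Terms which are not flat.} In type A, the quotient $W(q)/W_\mu(q)$ is the
$q$-multinomial coefficient of the multiplicities of the values $\mu_i$. In the
other types, it is the $q$-multinomial coefficient for the values $|\mu_i|$, times
$\prod_j(1+q^j)$. If $\mu$ has $z$ zeros, this product is over $z<j\le n$ in types B
and C, and over $\max(z,1)\le j<n$ in type D.

Suppose no multiplicity exceeds $n-s$. Then some of the multiplicities add up to a
number $a\in[s,n-s]$. The term is then $\binom na_q$ times a polynomial with
nonnegative coefficients, and Lemma~\ref{l:binom} applies.

Otherwise, since $\mu$ is not flat, we are outside type A and $z<s$. Put
$U=\min(n,1/t)\ge4s$. The term is $Q=\prod_{s\le j<U}(1+q^j)$ times a polynomial
with nonnegative coefficients. By (E4), we have
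$\La(Q)\ge c\sum_{s\le j<U}(1-\cos j\theta)\ge cs$.

In both cases, the modulus of the term is at most $Ce^{-cs}$ times its value at $r$.
These terms therefore contribute at most $Ce^{-cs}P(r)$.

\smallskip
\emph{Flat terms.} A flat weight $\mu$ is constant on $I=\{s+1,\ldots,n-s\}$, and the
constant is zero outside type A. Let $\Gamma_j$ be the set of vectors supported on
$I$, with $j$ coordinates equal to $1$, with $j$ equal to $-1$, and the rest zero.
The weights in $\mu+\Gamma_j$ are conjugate under $W$, so they have a common
multiplicity $m_j$ in $V$. We claim that
\begin{equation}\label{e:step}
m_{j+1}\ge m_j/(4n)\qquad\text{for}\quad 0\le j<4s .
\end{equation}

Fix $\ga\in\Gamma_j$, and let $I'\subseteq I$ be the set where $\ga$ vanishes. It has
$n-p$ elements, where $p=2s+2j<10s$. Consider all roots of the form
$\pm e_i\pm e_{i'}$, where $i,i'$ are consecutive in $I'$. There are at most $4n$ of
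them. Their root vectors generate a subalgebra $\fsl_{n-p}$, $\fso_{2(n-p)}$ or
$\fsp_{2(n-p)}$.

By the interlacing rules for branching \cite[Ch.~8]{GW}, this subalgebra has a
nonzero invariant in $V$ only if $d\le2p+1$. Indeed, in type A an invariant forces
$\la_{p+1}=\la_{n-p}$, and this value is the median $0$. In the other types, a step
$\fso_N\downarrow\fso_{N-1}$ removes at most one nonzero row, and a step
$\fsp_{N}\downarrow\fsp_{N-2}$ removes at most two.

Since $d\ge20s$, there is no such invariant. So these root vectors embed
$V^{\mu+\ga}$ into a direct sum of at most $4n$ weight spaces. Each of their weights
is conjugate to an element of $\mu+\Gamma_{j+1}$. This proves \eqref{e:step}.

Now take $j=4s$. We have $|\Gamma_j|\ge(n/2j)^{2j}$. Since $\Gamma_j=-\Gamma_j$, the
average of $r^{\hgt\ga}$ over $\Gamma_j$ is at least $1$. The sets $\mu+\Gamma_j$ are
disjoint for distinct flat $\mu$, as one recovers $\mu$ by averaging the coordinates
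in $I$. By the definition of $P$ and by \eqref{e:step},
$$
P(r)\,\ge\,\Bigl(\frac n{16j^2}\Bigr)^{j}\sum_{\mu\ \mathrm{flat}}\dim V^\mu\;r^{\hgt(\la-\mu)}
\,\ge\, n^{2s}\sum_{\mu\ \mathrm{flat}}K_{\la\mu}(r)\;r^{\hgt(\la-\mu)} .
$$
Finally, $W(r)/W_\mu(r)$ is at most the size of the orbit of $\mu$, which is at most
$(2n)^s$. So the flat terms contribute at most $(2/n)^sP(r)$.
\end{proof}

The last two lemmas turn such estimates into inequalities for the coefficients.

\begin{lemma}\label{l:local}
Let $L\to\infty$. Suppose that $e^{-iky/L}\vp(y/L)$ converges for almost all $y$ to
the characteristic function of a density $f$. Suppose also that
$|\vp(\theta)|\le C(1+L\theta)^{-4}$ on a fixed interval $[0,\theta_0]$, and that
$\int_{\theta_0}^\pi|\vp|=o(L^{-3})$. Then
$$
L\,\pi_k\to f(0),\qquad L^4\bigl(\pi_k^2-\pi_{k-1}\pi_{k+1}\bigr)\to f'(0)^2-f(0)f''(0).
$$
\end{lemma}

\begin{proof}
Put $u=\pi_{k+1}-\pi_k$ and $v=\pi_k-\pi_{k-1}$. The numbers $\pi_k$, $u$, $v$, $u-v$
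are the integrals of $\vp(\theta)e^{-ik\theta}/2\pi$ over $[-\pi,\pi]$ against
$1$, $e^{-i\theta}-1$, $1-e^{i\theta}$, $2\cos\theta-2$. Multiply them by $L$, $L^2$,
$L^2$, $L^3$, and substitute $\theta=y/L$. By dominated convergence, the limits are
$f(0)$, $f'(0)$, $f'(0)$, $f''(0)$. Now use $\pi_k^2-\pi_{k-1}\pi_{k+1}=uv-\pi_k(u-v)$.
\end{proof}

\begin{lemma}\label{l:spline}
Let $\ell\ge5$ and $L_1\ge\ldots\ge L_\ell>0$, with $L_1<S:=L_2+\ldots+L_\ell$. Let $B$ be
the convolution of the indicator functions of the intervals $[0,L_j]$. Then
$B'(x)^2>B(x)B''(x)$ for $0<x<L_1+S$.
\end{lemma}

\begin{proof}
Let $G$ be the convolution of the last $\ell-1$ indicators. It is log-concave,
piecewise polynomial, of class $C^2$, and positive exactly on $(0,S)$. We have
$B(x)=\int_IG$, where $I=(x-L_1,x)\cap(0,S)$.

We first show that $G$ is not constant on $I$. This is clear if $I$ reaches $0$ or
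$S$. Otherwise $I$ has length $L_1$. Suppose $H$ is unimodal, and
$H*\mathbf 1_{[0,L]}$ is a positive constant on an interval $(u,v)$ of length at
least $L$. Then $H$ has period $L$ on $(u-L,v)$, so it is a positive constant there.
Removing the indicators from $G$ one at a time, we would find that the last one is
positive on an interval longer than $L_1$. This is impossible.

Since $G$ is piecewise polynomial, the nonincreasing function $G'/G$ is also
nonconstant on $I$. Its average with weight $G$ is $\xi=B'(x)/B(x)$. Therefore,
$$
G'(x)\le\xi\,G(x)\qquad\text{and}\qquad G'(x-L_1)\ge\xi\,G(x-L_1).
$$
Each inequality is strict if the value of $G$ in it is positive, and one of these
values is positive because $L_1<S$. Subtracting gives $B''(x)<\xi B'(x)$.
\end{proof}

\section{The proofs}\label{s:proofs}

\begin{proof}[Proof of Lemma~\ref{l:decay}]
By Lemma~\ref{l:gauss}, we may assume that $t\to0$. We need only consider a sequence
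of angles $c_0/T\le\theta\le\pi$. Then $\si\theta\to\infty$, and it suffices to prove
\begin{equation}\label{e:goal}
\La/\log(\si\theta)\,\longrightarrow\,\infty .
\end{equation}
In each case below, we assume that the earlier cases do not apply.

\smallskip
\emph{Case 1: $w_1\ge T^3$.} As $w_1\le n\le A+1$, we have $T=1/t$. By
Lemma~\ref{l:growth}(a) and (E1),
$$
\La\,\ge\,w_1\eta(1)-\sum_j j\log\coth(jt/2)\,\ge\,cw_1-CT^2 .
$$
Since $\si^2\le Cw_1T^4$, this gives \eqref{e:goal}.

\smallskip
From now on $\si^2\le CT^7$. By Lemma~\ref{l:shift}, we may replace $t$ by
$\max(t,T^{-4})$, losing $O(1)$ in $\La$. The relation between $t$ and $k$ will not
be used again. By (E1), we now have
\begin{equation}\label{e:eta}
0\le\eta(u)\le C\log T\qquad(u\ge1).
\end{equation}
For \eqref{e:goal}, it is enough to show that $\La/\log T\to\infty$, or that
\begin{equation}\label{e:goal2}
\La\ge c\,x\log(2+\theta T)\quad\text{for some } x\to\infty \text{ with } \si\le CxT .
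\end{equation}

\smallskip
\emph{Case 2: $m\le\sqrt T$.} From $T\le2m+2n$ we get $n\ge T/3$, so
Lemma~\ref{l:few} applies. It gives $M\le Cm$, and hence $\si^2\le CmT^2$. We prove
\eqref{e:goal2} with $x=m$.

Suppose $\theta T\to\infty$. Pass to $t'=1/T$, losing $O(m)$. By (E1), the two
clusters contribute $O(m)$ to $\La_{t'}$. Apply \eqref{e:maj} to the larger of the
two partitions. We get
$$
\sum_{i=1}^m\eta(h_i)\,\ge\sum_{j\le m/2}\eta(j)\,\ge\,c\,m\log(\theta T).
$$
To see the last step, note that for $\theta\le1/m$ every term is at least
$\log(c\theta T)$. For $\theta>1/m$, a positive proportion of the terms are at least
$\log(cT/m)\ge c\log T$, by (E4).

Suppose $\theta T$ is bounded. Fix a small $\ve>0$ and pass to $t'=\max(t,\ve/T)$,
losing at most $C\ve^2m$. For $u\ge cT$, we now have $|\eta'(u)|\le|R'(u)|=O_\ve(1/T)$.
So the clusters contribute $-m\,\eta(N)+O_\ve(m^2/T)$. By (E3),
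$$
\La_{t'}\,=\,\sum_{i=1}^m\bigl(\eta(h_i)-\eta(N)\bigr)+O_\ve(1)\,\ge\,cm-O_\ve(1),
$$
with $c$ independent of $\ve$. For small enough $\ve$, this gives \eqref{e:goal2}.

\smallskip
\emph{Case 3: $n=o(T)$ and $\theta\le\pi/(2n)$.} By (E2), every coroot contributes a
nonnegative amount to $\La$. Apply (E3) to the coroots in \eqref{e:long}. Since
$M\le n^2$, we have $\si\le CnT$. This gives \eqref{e:goal2} with $x=n$.

\smallskip
In the remaining cases, $\theta\ge c\max(t,1/n)$.

\smallskip
\emph{Case 4: $\log T/\log n\to\infty$.} Let $\ka_i$ be a largest label. In type D
we can take $i\ne n-1$, since $\ka_n\ge\ka_{n-1}$. As $A\le2n(\ka_i+1)$, we have
$\ka_i\ge cT/n$. Let $\Psi$ be the set of coroots involving $i$, so $|\Psi|\ge n-1$.
Pass to $t'=\max(t,1/(nT))$, losing $O(1)$. Dropping the Levi factor, we get
$$
\La_{t'}\,\ge\,\sum_{\al\in\Psi}\bigl(\eta(b_\al)-\eta(a_\al)\bigr),
$$
where $\eta(a_\al)\le C\log n$ by (E1).

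By (E4), a positive proportion of $\al\in\Psi$ satisfy $|\sin(b_\al\theta/2)|\ge c$.
Indeed, in type A the set $\Psi$ splits into families of at least $n/2$ coroots
with consecutive heights. In the other types, $|\Psi|\le2ni$. For each $j\le i$,
the heights of the coroots $e_j+e_{j'}\in\Psi$ are all but one of $n$ consecutive
integers, and each coroot arises for at most two values of $j$.

For these coroots, $\eta(b_\al)\ge\log(cT/n)$. Hence $\La\ge cn\log T$.

\smallskip
\emph{Case 5: $\log T=O(\log n)$ and $m>\sqrt T$.} Let $s=\lceil\log^2T\rceil$. If
$d\ge20s$, then Lemma~\ref{l:rows} gives $\La\ge c\log^2T$.

Suppose $d<20s$. Then $\la_1$ is an integer, and $\la_1\ge m/d\ge T^{1/3}$. The
coroots which do not involve the first node form a Levi factor. Among the others,
$a_\al=b_\al+\la_1$ for all $\al=e_1\pm e_j$ with $\la_j=0$. Their product therefore
differs from $\binom{\la_1+b}{b}_q$ by $O(s)$ factors $(1-q^j)^{\pm1}$. Here $b=n-1$
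in type A, and $b=2n-3$ otherwise. By Lemma~\ref{l:binom} and \eqref{e:eta},
$$
\La\,\ge\,c\min(\la_1,n,T)-C\log^3T\,\ge\,T^{c}.
$$
This completes the proof.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{t:asy}]
By Lemma~\ref{l:gauss}, we have $e^{-iky/\si}\vp(y/\si)\to e^{-y^2/2}$. By the Decay
Lemma, we can apply Lemma~\ref{l:local} with $L=\si$ and the standard normal
density. This gives the first formula. It also gives the third, since
$p_{k-1}p_{k+1}/p_k^2=\pi_{k-1}\pi_{k+1}/\pi_k^2$.

For real $0<x<D$, define $t(x)$ by $-\psi'(t(x))=x$. Then $t(D-x)=-t(x)$ and
$dt/dx=-1/\psi''(t(x))$. By Lemma~\ref{l:gauss} and the third formula,
$$
\log\frac{p_j^2}{p_{j-1}p_{j+1}}\,\sim\,t\bigl(j-\tfrac12\bigr)-t\bigl(j+\tfrac12\bigr).
$$
This holds for every choice of $j$ with $k\le j\le D/2$. So it holds uniformly in this
range, and by symmetry for $k\le j\le D-k$. Both sides telescope when summed over
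the latter range. We obtain
$$
\log\frac{p_k}{p_{k-1}}\,\sim\,t\bigl(k-\tfrac12\bigr)\,\sim\,t+\frac1{2\si^2}\,,
$$
which implies the second formula.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{t:lc}]
Suppose the theorem fails. By symmetry, there is a sequence of counterexamples with
$k\to\infty$ and $k\le D/2$. By Theorem~\ref{t:asy}, we may assume one of the following:
\begin{enumerate}
\item[(i)] the algebra $\g$ is fixed;
\item[(ii)] $\g$ is classical, $n\to\infty$, and the size $m\ge5$ and the hook lengths
$h_i$ are fixed.
\end{enumerate}
Let $t$ be the saddle point. In both cases $\sum|w_j|$ is bounded, so $kt\le C$.
Hence $t\to0$ and $T\to\infty$. By \eqref{e:psi}, we have $\si\le CT$. We may assume
that $Tt\to\tau\in[0,1]$.

In case (i), we may assume that each $\ka_i/T$ has a limit in $[0,\infty]$. Some
limit is positive, because $T\le A$. Take all coroots which involve a node with a
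positive limit. Let $b_1,\ldots,b_\ell$ be their heights, and let
$L_1,\ldots,L_\ell\in(0,\infty]$ be the corresponding limits of $a_\al/T$. The other
coroots form a Levi factor of degree $o(T)$. In case (ii), use Lemma~\ref{l:few}, and
put $\ell=m$, $b_j=h_j$ and $L_j=\lim N/T\in(0,\infty]$.

In both cases $\ell\ge5$, and for every integer $g\ge2$ at least three of the $b_j$
are not divisible by $g$. In case (i) this holds because $1,\ldots,5$ occur among the
heights. In case (ii) it follows from \eqref{e:maj}.

Apply Lemma~\ref{l:shift} with $t'=1/T$, and then (E1). We get
$$
|\vp(\theta)|\,\le\,C\prod_{j=1}^\ell\bigl(1+T\,|\sin(b_j\theta/2)|\bigr)^{-1}.
$$
For $0\le\theta\le\theta_0:=\pi/\max b_j$, this is at most $C(1+T\theta)^{-5}$. For
$\theta_0\le\theta\le\pi$, at least three of the sines have modulus at least $c$, by
compactness. There
$$
|\vp(\theta)|\le C\,T^{-3}\sum_j\bigl(1+T\,|\sin(b_j\theta/2)|\bigr)^{-2},
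\qquad\text{so}\qquad\int_{\theta_0}^\pi|\vp|=O(T^{-4}).
$$

Now pass to the limit in each factor of $\vp(y/T)$. The Levi factor contributes $1$.
For almost all $y$, so does the ratio of two factors from the same cluster. The
limit is thus the characteristic function of a sum of independent variables, with
densities proportional to $e^{-\tau x}$ on $[0,L_j]$. Note that $\tau=1$ if some
$L_j$ is infinite. The density of the sum is proportional to $e^{-\tau x}B(x)$, where
$B$ is the convolution of the indicators of the $[0,L_j]$.

Since $\si/T$ is bounded, $k/T$ tends to the mean $x_0$ of this density, which is an
interior point of its support. We apply Lemma~\ref{l:local} with $L=T$, and with $f$
this density shifted by $x_0$. It gives $p_k^2>p_{k-1}p_{k+1}$ eventually, provided
that $B'(x_0)^2>B(x_0)B''(x_0)$.

It remains to check the hypothesis of Lemma~\ref{l:spline}. In case (ii), all $L_j$
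are equal. In case (i), the largest $L_j$ belongs to the highest coroot. For Coxeter
number at least $6$, this coroot is a sum of two positive coroots in at least two
ways. So in both cases, either the largest $L_j$ is finite and less than the sum of
the others, or at least three of the $L_j$ are infinite. In the second situation,
replace the infinite ones by a common large number; this does not change $B$ near
$x_0$. Lemma~\ref{l:spline} applies, and we have a contradiction.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{t:strict}]
By Theorem~\ref{t:lc}, the ratios $p_k/p_{k-1}$ strictly decrease for $K<k\le D-K$.
The ratios at $k$ and at $D-k+1$ are reciprocal. Hence $p_k>p_{k-1}$ for $K<k\le D/2$.

To treat $k\le K$, take any sequence of distinct admissible modules. It suffices to
prove the inequalities along a subsequence. By \eqref{e:node}, we may assume that
one of the following three cases occurs. All congruences are modulo $q^{K+1}$.

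\smallskip
\emph{Some label $\ka_i$ tends to infinity.} Let $\mu=\ka_i\,\omega_i$. Then
$P_\mu\equiv\prod(1-q^{b_\al})^{-1}$, over the coroots involving $i$. The heights
$1,2,3$ occur, so $(1-q)P_\mu$ has positive coefficients in degrees $2,\ldots,K$.
Now apply Lemma~\ref{l:semi}.

\smallskip
\emph{The algebra is classical, and $\ka_i\ge1$ with $\iota_i\to\infty$.} Let
$\mu=\omega_i$ and $Z=\prod_{j\ge1}(1-q^j)^{-1}$. The module $V_\mu$ is an exterior
power of the natural module, the primitive part of one in type C, or a spin module.
In the first two cases,
$$
P_\mu\equiv Z\ \ \text{(A, B)},\qquad
P_\mu\equiv(1-q^{2(n-i+1)})\,Z\ \ \text{(C)},\qquad
P_\mu\equiv(1+q^{n-i})\,Z\ \ \text{(D)}.
$$
For spin modules, $P_\mu\equiv\prod_{j\ge1}(1+q^j)=\prod_{j\text{ odd}}(1-q^j)^{-1}$.
So the coefficient of $q^k$ in $(1-q)P_\mu$ is always at least the number of
partitions of $k$ into odd parts greater than $1$. This is positive for $k\ge5$. In
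type A, the coefficient counts all partitions of $k$ into parts greater than $1$, and
is positive for $k\ge2$. Apply Lemma~\ref{l:semi} again.

\smallskip
\emph{The algebra is classical, $n\to\infty$, and $m\ge5$ is fixed.} By
Lemma~\ref{l:few}, we have $P\equiv\prod(1-q^{h_i})^{-1}$. Either two of the $h_i$
equal $1$, or the $h_i$ are the hook lengths of a single rectangle and include
$1,2,3$. In both situations, $(1-q)P$ has positive coefficients in degrees $2,\ldots,K$.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{c:PP}]
Since the partition has fewer than $n$ parts, the size of the $\fsl_n$-module is at
least its first part. So both the rank and the size are at least $d_0$. For large
$d_0$, the module is admissible, and is not among the finitely many exceptions in
Theorem~\ref{t:strict}.
\end{proof}

\section{Final remarks}\label{s:fin}

\subsection{}
Strict unimodality of $q$-binomial coefficients was reproved combinatorially by
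Dhand \cite{Dha} and Zanello \cite{Zan}. Pak and Panova \cite{PP2} gave lower bounds
on the differences. Melczer, Panova and Pemantle \cite{MPP} found the asymptotics of
the coefficients of $\binom{a+b}{a}_q$ for $a\asymp b$ and $k\asymp a^2$. They also
found the asymptotics of the differences when $|k-ab/2|/a\to\infty$.
Theorem~\ref{t:asy} removes these restrictions and allows an arbitrary highest weight.

The use of an exponential tilt and a local limit theorem is classical, and is also
the method of \cite{MPP}. For earlier analytic proofs of unimodality, see Odlyzko
and Richmond \cite{OR}.

\subsection{}
Less was known for general shapes. Pak, Panova and Swanson \cite{PPS} gave a
combinatorial interpretation of two-row plethysm coefficients. Billey and Swanson
\cite{BS} studied weak limits of the coefficients of $s_\la(1,q,\ldots,q^{n-1})$ at
$t=0$, where normal laws and sums of uniform variables already appear. Weak limits
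do not control individual coefficients.

Huh, Matherne, M\'esz\'aros and St.~Dizier \cite{HMMS} proved that weight
multiplicities in type A are log-concave along root directions. Our $p_k$ are sums
of weight multiplicities over hyperplanes, and we do not use their theorem.

Lhou and Willenbring \cite{LW} showed that every irreducible $\fsl_n$-module,
$n\ge3$, has a principal $\fsl_2$-summand of dimension at most $n$. By
Theorem~\ref{t:strict}, all but finitely many admissible modules have one of
dimension at most~$2$.

\subsection{}\label{ss:sharp}
For each $1\le a\le4$ and infinitely many $b$, the polynomial $\binom{a+b}{a}_q$ has
$p_k=p_{k-1}$ for $k=D/2$ or $k=D/2-1$ (cf.~\cite{PP}). For example, the binary quartic
has no covariants of order two. These polynomials arise from symmetric powers for
each of the five excluded algebras. They also arise from modules of size $a$ for
$\fsl_{b+1}$. So neither threshold in the definition of admissibility can be lowered.

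The end terms in Theorem~\ref{t:lc} must be omitted, since the partition function
satisfies $p(25)^2<p(24)\,p(26)$, see \cite{DP}. The chain in Theorem~\ref{t:strict}
cannot start earlier in general, since $p_3=p_4$ for large spin modules. Finally, the
partition $(n+1,n,\ldots,n)$ with $n$ parts gives $P=1+q+\ldots+q^{n-1}$. Thus full
columns must be disregarded in the conjecture of \cite{PP}, as they are in
Corollary~\ref{c:PP}.

\subsection{}
By \eqref{e:goal}, the exponent $4$ in the Decay Lemma can be replaced by any
constant. Fix $\ell$, and put $x=-1+X/\si$ in the identity
$$
\sum_{j=0}^\ell\binom\ell j\pi_{k+j}\,x^j=\frac1{2\pi}\int_{-\pi}^\pi\vp(\theta)\,e^{-ik\theta}\,(1+xe^{-i\theta})^\ell\,d\theta .
$$
After multiplication by $\si^{\ell+1}$, the right side tends to a multiple of a
Hermite polynomial in $X$. So, in the setting of Theorem~\ref{t:asy}, the Jensen
polynomials $\sum_j\binom\ell jp_{k+j}\,x^j$ eventually have only real roots. The idea
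of using Hermite limits in this way is due to Griffin, Ono, Rolen and Zagier \cite{GORZ}.

\subsection{}
Our proofs use compactness, and give no value for $K$ and no list of the exceptions
in Theorem~\ref{t:strict}. Both remain to be found. Also, $P$ is the intersection
cohomology Poincar\'e polynomial of a spherical Schubert variety in an affine
Grassmannian \cite{Lus}, so Dynkin's theorem is an instance of the hard Lefschetz
theorem. We know no geometric explanation of Theorem~\ref{t:lc}.

\end{document}
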